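\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}[proposition]{Definition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}

\title{Improbability of bounded singularities in classical diatomic molecules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Newton's equations for electrons in the Coulomb field of fixed nuclei. For two nuclei and any number of electrons, we prove that the solutions which become singular while staying in a bounded region form a set of measure zero. The same holds for every linear molecule with at most twelve electrons. The proof uses a non-gradient monotone vector field to show that fast electrons must stay very close to the molecular axis. With at most three electrons we also exclude escape to infinity in finite time, so that almost every solution is global.
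\end{abstract}

\maketitle

\section{Introduction}

Any statistical description of a mechanical system presupposes that its dynamics exist for almost every initial state. For quantum particles with Coulomb interactions, global dynamics are provided by a theorem of Kato~\cite{Kato}. The classical question is harder, because one tightly bound pair can supply an unlimited amount of energy to the other particles. For gravitating bodies, it is the first problem in Simon's list~\cite{Simon}: do the initial conditions without a global solution have measure zero? This is open for an arbitrary number of bodies.

Singular solutions are of two kinds. In a \emph{collision}, all positions converge at the singular time. Saari~\cite{Saari71,Saari73} proved that collisions are improbable, i.e., have measure zero, and Fleischer and Knauf~\cite{FK} extended this to a large class of interactions that includes Coulomb forces. \emph{Non-collision} singularities also exist~\cite{Xia,Xue}, and Saari~\cite{Saari77} proved that they are improbable for four bodies. By a theorem of von Zeipel~\cite{Zeipel}, they are necessarily unbounded. Consequently, for any number of freely moving gravitating bodies, almost no solution becomes singular in a bounded region.

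This argument does not apply to the standard model of a molecule, in which the nuclei are fixed. A fixed nucleus reflects an electron without recoiling, so an electron may travel between two nuclei infinitely often in finite time. Xue and Dolgopyat~\cite{XD} constructed such bounded non-collision singularities for two gravitating bodies and two fixed centers. The theorems on collisions say nothing about them. Moreover, the usual volume estimates deteriorate with the number of electrons, since every fast electron enlarges the available phase space.

We prove that, for a diatomic molecule with an arbitrary number of electrons, \emph{all} bounded singularities are improbable. For linear molecules with more nuclei we obtain the same conclusion up to twelve electrons. We know of no earlier result of this type. We also show that a molecule with at most three electrons has no unbounded singularities. This settles the analogue of Simon's problem for atoms and linear molecules with at most three electrons. For four or more electrons we do not settle it completely: escape to infinity in finite time is not shown to be improbable.

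The mechanism is that the molecular axis is transversally repulsive for fast electrons. We quantify this by testing the equations of motion against monotone vector fields, for which the repulsion between electrons has a sign. With gradient fields this is a classical device, see Lavine~\cite{Lavine} and, for atoms, Lenzmann and Lewin~\cite{LL}. Our field is not a gradient. It is built from the displacement of a bent Euler--Bernoulli beam pinned at the two nuclei, and it is small precisely where the attraction is large. The last step combines Liouville's theorem with a sequence of small sets, as in~\cite{Saari71,FK}.

Section~\ref{s:Model} describes the model and Section~\ref{s:Monotone} introduces monotone vector fields. The results are stated and discussed in Section~\ref{s:Main}. Section~\ref{s:Axis} shows that a bounded singularity concentrates on the axis, and Section~\ref{s:Layers} estimates the velocities in each layer around it. These estimates are patched in Section~\ref{s:Patching}. Section~\ref{s:Escape} treats escape to infinity.

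\section{Model and notations}\label{s:Model}

\subsection{General notations}
We write $|\cdot|$ for the Euclidean norm, $\hat x=x/|x|$, and $\Leb$ for Lebesgue measure. Positions and velocities are decomposed as
\[
x=(s,y)\in\R\times\R^2,\qquad v=(u,w)\in\R\times\R^2,
\]
and $e_1=(1,0,0)$. The letters $C,c$ denote positive constants that may change from line to line. In statements about one solution they may depend on that solution. In volume estimates they depend only on the molecule. They never depend on the scales $\rho,\tau$ introduced below.

\subsection{Classical molecules}
A \emph{molecule} consists of $K\geq1$ nuclei with charges $Z_k>0$, fixed at distinct points $R_k\in\R^3$, and of $N\geq 1$ electrons. Set
\[
W(x):=\sum_{k=1}^K\frac{Z_k}{|x-R_k|}.
\]
In atomic units, the electrons obey
\begin{equation}\label{e:Newton}
\dot x_i=v_i,\qquad \dot v_i=\nabla W(x_i)+\sum_{j\neq i}\frac{x_i-x_j}{|x_i-x_j|^3}.
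\end{equation}
The phase space $\mathcal P\subset\R^{6N}$ is the open set where no electron coincides with a nucleus or with another electron. The local flow $\Phi_t$ of~\eqref{e:Newton} preserves Lebesgue measure and the energy
\[
H=\sum_i\Big(\frac{|v_i|^2}{2}-W(x_i)\Big)+\sum_{i<j}\frac1{|x_i-x_j|}.
\]

The molecule is \emph{linear} if its nuclei lie on a line, which is always the case when $K\leq2$. The form of~\eqref{e:Newton} is preserved by isometries and by the scaling $(x,t)\mapsto(\ell x,\ell^{3/2}t)$. We can therefore assume that all nuclei lie in the closed unit ball. For a linear molecule we assume that they lie on the segment
\[
\Sigma:=[-1,1]\times\{0\},
\]
and, when $K\leq2$, that they are endpoints of $\Sigma$. The distance to $\Sigma$ is
\[
\delta(x):=\big(|y|^2+(|s|-1)_+^2\big)^{1/2}.
\]

\subsection{Singularities}
For $z\in\mathcal P$, let $[0,T(z))$ be the maximal forward interval of existence of the solution starting at $z$.

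\begin{definition}
The solution is \emph{singular} if $T(z)<\infty$. It has a \emph{bounded singularity} if, in addition, $\sup_{0\leq t<T(z)}\max_i|x_i(t)|<\infty$. The set of initial conditions leading to a bounded singularity is denoted by $\mathcal S_b$.
\end{definition}

No convergence of the positions is required. Thus $\mathcal S_b$ contains all collisions and all bounded non-collision singularities.

\section{Monotone vector fields}\label{s:Monotone}

For a $C^1$ vector field $X$ on $\R^3$ we set
\[
q_X(x,v):=v\cdot DX(x)v.
\]
We call $X$ \emph{monotone} if $q_X\geq0$. Integration along a segment then gives $(X(x)-X(x'))\cdot(x-x')\geq0$ for all $x,x'$.

\begin{lemma}\label{l:Virial}
Let $X$ be monotone, let $I\subset\{1,\dots,N\}$, and let $f_i$ be the force exerted on electron $i\in I$ by the electrons outside $I$. Along any solution,
\[
\frac{\mathrm d}{\mathrm dt}\sum_{i\in I}v_i\cdot X(x_i)\geq\sum_{i\in I}q_X(x_i,v_i)+\sum_{i\in I}X(x_i)\cdot\big(\nabla W(x_i)+f_i\big).
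\]
\end{lemma}

\begin{proof}
The difference between the two sides is the sum, over the pairs $i<j$ in $I$, of $(X(x_i)-X(x_j))\cdot(x_i-x_j)/|x_i-x_j|^3\geq0$.
\end{proof}

\subsection{Gradient fields}
If $\varphi$ is convex and $C^2$, then $\nabla\varphi$ is monotone, and Lemma~\ref{l:Virial} bounds the second derivative of $\sum_{i\in I}\varphi(x_i(t))$ from below. To build such functions, we fix a smooth convex $\Psi:\R\to[0,\infty)$ with
\[
\Psi=0\text{ on }(-\infty,1],\qquad \Psi''>0\text{ on }(1,5),\qquad \Psi'=1\text{ on }[5,\infty).
\]
The function $\Lambda(\xi):=\Psi(\xi)-\xi\Psi'(\xi)$ is constant for $\xi\geq5$. Integrating $2\Psi'\Psi''\leq C\Psi'$ gives $(\Psi')^2\leq C\Psi$. Hence
\begin{equation}\label{e:Psi}
\xi-5\leq\Psi(\xi)\leq \xi_+,\qquad |\Lambda|\leq C,\qquad \Lambda^2\leq C\Psi .
\end{equation}

\subsection{Bending fields}
For smooth functions $g(s)$ and $\psi(y)$, consider
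\[
X=g\nabla\psi-g'\psi\, e_1 .
\]
The two mixed terms $\pm g'u\,\nabla\psi\cdot w$ cancel in $q_X$, which leaves
\begin{equation}\label{e:Bending}
q_X=g\,\nabla^2\psi(w,w)-g''\psi\,u^2 .
\end{equation}
For $g=1-s^2$ and $\psi\geq0$ convex, both terms are nonnegative between the nuclei. They control the transverse and the longitudinal velocity, respectively. Beyond the nuclei $g$ is negative, and we will correct this by adding a gradient field.

\section{Main results and strategy of the proof}\label{s:Main}

\subsection{Main result}

\begin{theorem}\label{t:Main}
Assume that one of the following conditions holds:
\begin{enumerate}
\item[(a)] $K\leq2$, and $N$ is arbitrary;
\item[(b)] the molecule is linear, and $N\leq12$.
\end{enumerate}
Then $\Leb(\mathcal S_b)=0$. In other words, almost every solution is either global or sends an electron to infinity in finite time.
\end{theorem}

\subsection{Implications for global existence}
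With few electrons, the second alternative never occurs.

\begin{theorem}\label{t:Escape}
In any molecule with $N\leq3$, linear or not, every singularity is bounded.
\end{theorem}

\begin{corollary}\label{c:Kato}
For a linear molecule with $N\leq3$, almost every solution of~\eqref{e:Newton} exists for all $t\in\R$. The Liouville operator $\mathcal L$, i.e., differentiation along~\eqref{e:Newton}, is essentially skew-adjoint on $C_c^\infty(\mathcal P)\subset L^2(\mathcal P)$.
\end{corollary}

This is the classical counterpart of Kato's theorem for systems such as $\mathrm{He}$, $\mathrm{Li}$, $\mathrm H_2$ and $\mathrm{He}_2^+$.

\subsection{Comments on the scope}
No assumption is made on the nuclear charges, the distances between the nuclei or the energy. The proof of Theorem~\ref{t:Escape} relies on the equality of the electron masses. The restriction in case~(b) comes from the interior nuclei, at which the bending field is not small. We do not claim that it is necessary. We also do not construct non-collision singularities for~\eqref{e:Newton}.

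\subsection{Strategy of the proof}
Consider a bounded singularity at time $T$ and the window $[T-\tau,T)$. We construct a set $A_\tau\subset\mathcal P$, independent of the solution, whose volume is much smaller than $\tau$ and in which the solution spends half of the window. Liouville's theorem then gives the result. There are three steps.
\begin{enumerate}
\item The electrons that take part in the singularity lie within distance $C\tau^{2/3}$ of $\Sigma$ during the window. The others have bounded velocities.
\item In each layer $2\rho<|y|\leq4\rho$, a bending field bounds the velocities in time average. For two nuclei and $\rho\leq\tau$, it gives $|u|\lesssim1/\rho$ and, away from the nuclei, $|w|\lesssim1$, up to logarithms. The phase volume of such a layer is then of order $\rho$, up to logarithms, although the speeds in it are unbounded as $\rho\to0$.
\item After summing over the layers, each electron contributes at most a logarithmic factor to $\Leb(A_\tau)$ in case~(a). For the electron with the largest value of $W$, conservation of energy improves this to $\tau^{4/3}$.
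\end{enumerate}

Throughout Sections~\ref{s:Axis}--\ref{s:Patching}, the molecule is linear. We set $\nu=1$ in case~(a) and $\nu=2$ in case~(b).

\section{Concentration on the axis}\label{s:Axis}

Here we separate the electrons that take part in the singularity from the others.

\begin{proposition}\label{p:Axis}
Consider a solution with a bounded singularity at time $T$. There are a nonempty set $I$ of electrons and a time $t_0\in[0,T)$, with $T-t_0\leq1/2$, such that on $[t_0,T)$:
\begin{enumerate}
\item[(i)] for $i\notin I$, the quantities $|x_i|$, $|v_i|$ and $W(x_i)$ are bounded;
\item[(ii)] for $i\in I$, the force $f_i$ of Lemma~\ref{l:Virial} is bounded, and $\delta(x_i)\leq1/4$;
\item[(iii)] for $i\in I$, we have $\delta(x_i(t))\leq C(T-t)^{2/3}$.
\end{enumerate}
\end{proposition}

\subsection{Inner and outer electrons}

\begin{lemma}\label{l:Dichotomy}
For each $i$, as $t\to T$, either $\delta(x_i(t))\to0$ or $x_i(t)$ converges to a point outside $\Sigma$.
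\end{lemma}

\begin{proof}
The convex function $h(x)=|x-e_1|+|x+e_1|-2$ is nonnegative and vanishes exactly on $\Sigma$. Outside $\Sigma$, its Hessian is degenerate only on the axis and only in the direction $e_1$, and there $\nabla h=\pm2e_1$. For $\varepsilon>0$, the function $\varphi=(h-\varepsilon)_+^3$ is therefore convex and $C^2$, vanishes near $\Sigma$, and has a positive definite Hessian on $\{h>\varepsilon\}$.

Let $\chi\in C_c^\infty(\R^3\setminus\Sigma)$. If $\varepsilon$ and then $c$ are small enough, $\varphi+c\chi$ is also convex. We apply Lemma~\ref{l:Virial}, with all the electrons, to the gradients of $\varphi$ and $\varphi+c\chi$. Both vanish near the nuclei and the solution is bounded. Thus $\sum_i\varphi(x_i)$ and $\sum_i(\varphi+c\chi)(x_i)$ are bounded functions of $t$ whose second derivatives are bounded below. They converge as $t\to T$, and so does $\sum_i\chi(x_i)$.

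Choose $t_n\to T$ along which all positions converge, and let $F$ be the finite set of their limits. If $\chi\geq0$ is supported outside $\Sigma\cup F$, the limit of $\sum_i\chi(x_i(t))$ is zero. Hence the set of accumulation points of $x_i(t)$ is contained in $\Sigma\cup F$. This set is connected, so it is either a subset of $\Sigma$ or a single point.
\end{proof}

\subsection{Proof of Proposition~\ref{p:Axis}}
Let $I$ be the set of electrons with $\delta(x_i)\to0$. Near $T$, the other electrons stay at a positive distance from the nuclei and from the electrons in $I$. This gives~(ii). Their energy
\[
E=\sum_{i\notin I}\frac{|v_i|^2}2+\sum_{\substack{i,j\notin I\\ i<j}}\frac1{|x_i-x_j|}
\]
satisfies $|\dot E|\leq C\sqrt E$, so it is bounded, which gives~(i). If $I$ were empty, the solution would stay in a compact subset of $\mathcal P$, contradicting $T<\infty$.

For~(iii), we use the convex $C^2$ function $p(x)=|y|^4+(|s|-1)_+^4$, which is comparable to $\delta^4$. Set $Q=\sum_{i\in I}p(x_i)$. The Cauchy--Schwarz inequality gives
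\[
\dot Q^2\leq\frac43\,Q\sum_{i\in I}\nabla^2p(x_i)(v_i,v_i).
\]
Since $|\nabla p|\leq C\delta^3$ and $|\nabla W|\leq C\delta^{-2}$, Lemma~\ref{l:Virial} yields $\ddot Q\geq\frac34\dot Q^2/Q-CQ^{1/4}$ wherever $Q>0$. In terms of $D=Q^{1/4}$, this reads
\[
\ddot D\geq-C_0D^{-2}
\]
for some constant $C_0$.

Suppose that $D(t)>0$ and $\dot D(t)<0$. Let $(t_1,t]\subset[t_0,t]$ be the largest interval on which these two inequalities hold. Then $D(t_1)>0$, and either $t_1=t_0$ or $\dot D(t_1)=0$. On this interval $\dot D^2/2-C_0/D$ is nonincreasing. As $D$ is bounded, we obtain $\dot D(t)^2\leq C/D(t)$. Thus the derivative of $D^{3/2}$ is at least $-C$ wherever $D>0$. Recall that $D\to0$ at $T$. Integrating from $t$ to the next zero of $D$, or to $T$ if there is none, gives $D(t)^{3/2}\leq C(T-t)$. \qed

\section{Layers around the axis}\label{s:Layers}

We keep the solution, the set $I$ and the time $t_0$ of Proposition~\ref{p:Axis}. For $y\neq0$, define the weighted kinetic energy
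\begin{equation}\label{e:Defe}
\mathcal E(x,v):=|y|\,u^2+\frac{|y|+|1-s^2|}{|y|}\,|w|^2 ,
\end{equation}
and, for $0<\eta\leq1/4$,
\[
b_\tau(\eta):=
\begin{cases}
(\eta^{-1}+\tau^{-1})\log(1/\eta)&\text{if }\nu=1,\\
\eta^{-2}+\tau^{-1}\eta^{-1/2}&\text{if }\nu=2.
\end{cases}
\]

\begin{proposition}\label{p:Layer}
For $0<\tau\leq T-t_0$ and $0<\rho\leq1/16$,
\[
\frac1\tau\int_{T-\tau}^T\sum_{i\in I}\ind{2\rho<|y_i|\leq4\rho}\,\mathcal E(x_i,v_i)\diff t\leq C\,b_\tau(\rho).
\]
\end{proposition}

The proof uses a monotone field that vanishes on a tube of radius about $\rho$ around $\Sigma$. We let this tube shrink with time, in order to avoid a large boundary term at $T-\tau$.

\subsection{Construction of the field}
For $0<\rho\leq1$, set
\[
\psi(y)=\rho\,\Psi\Big(\frac{|y|}\rho\Big),\qquad
\theta(s)=\rho\,\Psi\Big(\frac{s^2-1}\rho\Big),\qquad
g(s)=1-s^2+11\rho .
\]
The functions $\psi$ and $\theta$ are smooth, convex and nonnegative. We define
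\[
X_\rho:=g\nabla\psi+2s\psi\,e_1+\nabla\big(\psi^2+(\psi+\theta)^2\big),
\]
and write $q_\rho$ for $q_{X_\rho}$.

\begin{lemma}\label{l:Field}
The field $X_\rho$ is monotone on $\R^3$ and vanishes on $\{\delta\leq\rho/3\}$. On $\{\delta\leq1/4\}$, uniformly in $\rho$,
\begin{align}
&|X_\rho|\leq C,\qquad |X_\rho\cdot\nabla W|\leq C\rho^{-\nu},\label{e:Work}\\
&|v\cdot\partial_\rho X_\rho|^2\leq C\rho^{-1}q_\rho,\label{e:Shrink}\\
&q_\rho\geq c\,\mathcal E\quad\text{when }2\rho\leq|y|\leq4\rho.\label{e:Coercive}
\end{align}
\end{lemma}

\begin{proof}
By~\eqref{e:Bending}, with $G:=g+2\theta+4\psi$,
\begin{multline}\label{e:q}
q_\rho=G\,\nabla^2\psi(w,w)+2(\psi+\theta)\theta''u^2+2\psi u^2\\
+2(\nabla\psi\cdot w)^2+2(\nabla\psi\cdot w+\theta'u)^2 .
\end{multline}
We have $G\geq\rho+|1-s^2|$. This is clear for $|s|\leq1$, and for $|s|>1$ it follows from $\theta\geq s^2-1-5\rho$, see~\eqref{e:Psi}. All five terms in~\eqref{e:q} are therefore nonnegative, and $X_\rho$ is monotone. For $2\rho\leq|y|\leq4\rho$ we have $\psi\geq c\rho$ and $\nabla^2\psi(w,w)\geq c|w|^2/\rho$. The first and third terms then give~\eqref{e:Coercive}.

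If $\delta\leq\rho/3$, then $|y|<\rho$ and $s^2-1<\rho$, so $X_\rho=0$. From now on let $\delta\leq1/4$, and let $r$ be the distance from $x$ to the nearest endpoint of $\Sigma$. Then $|y|\leq r$ and $|1-s^2|\leq3r$. Wherever $X_\rho\neq0$ we also have $\rho\leq3\delta\leq3r$. Hence
\[
|X_\rho|\leq|g|\,|\nabla\psi|+C(\psi+\theta)\leq Cr .
\]
In case~(a), $|\nabla W|\leq Cr^{-2}$, so $|X_\rho\cdot\nabla W|\leq C/\rho$. In case~(b), $|\nabla W|\leq C\delta^{-2}$, so $|X_\rho\cdot\nabla W|\leq C/\rho^2$. This proves~\eqref{e:Work}.

Finally, differentiation in $\rho$ gives
\begin{multline}\label{e:drho}
v\cdot\partial_\rho X_\rho=G\,(\partial_\rho\nabla\psi)\cdot w+2(\psi+\theta)(\partial_\rho\theta')u+2s(\partial_\rho\psi)u\\
+(11+2\partial_\rho\psi)\,\nabla\psi\cdot w+2\big(\partial_\rho\psi+\partial_\rho\theta\big)(\nabla\psi\cdot w+\theta'u).
\end{multline}
With $\xi=|y|/\rho$ and $\zeta=(s^2-1)/\rho$, we have $\partial_\rho\psi=\Lambda(\xi)$, $\partial_\rho\theta=\Lambda(\zeta)$, and
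\begin{align*}
\partial_\rho\nabla\psi&=-\frac{\xi\Psi''(\xi)}\rho\,\hat y,
&\nabla^2\psi(w,w)&\geq\frac{\Psi''(\xi)}\rho(\hat y\cdot w)^2,\\
\partial_\rho\theta'&=-\frac{2s\zeta\Psi''(\zeta)}\rho,
&\theta''&\geq\frac{4s^2\Psi''(\zeta)}\rho .
\end{align*}
Since $\Psi''$ has compact support, these formulas and~\eqref{e:Psi} imply
\[
\big((\partial_\rho\nabla\psi)\cdot w\big)^2\leq\frac C\rho\nabla^2\psi(w,w),\qquad
(\partial_\rho\theta')^2\leq\frac C\rho\theta'',\qquad
(\partial_\rho\psi)^2\leq\frac C\rho\psi .
\]
The functions $G$, $\psi$, $\theta$, $\partial_\rho\psi$ and $\partial_\rho\theta$ are bounded. Thus the square of each term of~\eqref{e:drho} is at most $C/\rho$ times the corresponding term of~\eqref{e:q}. This proves~\eqref{e:Shrink}.
\end{proof}

\subsection{Proof of Proposition~\ref{p:Layer}}
Let $\varrho:[t_0,T]\to(0,1]$ be a Lipschitz function, and set
\[
M(t):=\sum_{i\in I}v_i\cdot X_{\varrho(t)}(x_i).
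\]
By Lemma~\ref{l:Virial}, the bounds~\eqref{e:Work} and~\eqref{e:Shrink}, and Young's inequality, for almost every $t$,
\[
\dot M\geq\frac12\sum_{i\in I}q_{\varrho}(x_i,v_i)-C\Big(\frac{\dot\varrho^2}\varrho+\varrho^{-\nu}\Big).
\]
We have $|M(t_0)|\leq C$, independently of $\varrho$. Moreover $M=0$ near $T$, because $\delta(x_i)\to0$ for $i\in I$. Therefore
\begin{equation}\label{e:Integrated}
\int_{t_0}^T\sum_{i\in I}q_\varrho(x_i,v_i)\diff t\leq C+C\int_{t_0}^T\Big(\frac{\dot\varrho^2}\varrho+\varrho^{-\nu}\Big)\diff t .
\end{equation}

For $\nu=1$, take $\varrho(t)=\rho+(T-\tau-t)_+$. Then $|\dot\varrho|\leq1$, and the right-hand side of~\eqref{e:Integrated} is at most $C(\tau/\rho+\log(1/\rho))$.

For $\nu=2$, take $\varrho(t)=(\rho^{3/2}+(T-\tau-t)_+)^{2/3}$. Then $\dot\varrho^2\leq1/\varrho$, and the right-hand side is at most $C(\tau\rho^{-2}+\rho^{-1/2})$.

In both cases the bound is at most $C\tau b_\tau(\rho)$, and $\varrho=\rho$ on $[T-\tau,T]$. We conclude with~\eqref{e:Coercive}. \qed

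\section{Patching of the layers}\label{s:Patching}

\subsection{A set of small volume}
For small $\tau>0$, put
\[
L:=\log(1/\tau),\qquad Y:=L\tau^{2/3},\qquad B(\eta):=L\log^2(1/\eta)\,b_\tau(\eta).
\]
We introduce two sets of one-electron states,
\begin{align*}
\mathcal O_\tau&:=\{(x,v):\ |x|\leq L,\ |v|\leq L\},\\
\mathcal I_\tau&:=\{(x,v):\ \delta(x)\leq Y,\text{ and either }y=0\text{ or }\mathcal E(x,v)\leq B(|y|)\}.
\end{align*}
Let $A_\tau$ be the set of points of $\mathcal P$ such that
\begin{itemize}
\item $|H|\leq L$;
\item $(x_i,v_i)\in\mathcal O_\tau\cup\mathcal I_\tau$ for every $i$;
\item for some $j$, we have $\delta(x_j)\leq Y$ and $W(x_i)\leq W(x_j)+L$ for every $i$.
\end{itemize}

\begin{lemma}\label{l:Visit}
Let $z\in\mathcal S_b$ and $T=T(z)$. For all sufficiently small $\tau$, the set of times $t\in[T-\tau,T)$ with $\Phi_t(z)\in A_\tau$ has measure at least $\tau/2$.
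\end{lemma}

\begin{proof}
The layers $2\rho_k<|y|\leq4\rho_k$, with $\rho_k=2^{-k}$ and $k\geq4$, cover $\{0<|y|\leq1/4\}$. On the $k$-th layer, $B(|y|)\geq cLk^2b_\tau(\rho_k)$. Proposition~\ref{p:Layer} gives
\[
\frac1\tau\int_{T-\tau}^T\sum_{i\in I}\ind{y_i\neq0}\frac{\mathcal E(x_i,v_i)}{B(|y_i|)}\diff t\leq\frac CL\sum_{k\geq4}k^{-2}.
\]
For small $\tau$ the right-hand side is at most $1/2$, so the integrand is at most $1$ during half of the window. By Proposition~\ref{p:Axis}(iii), at these times every electron of $I$ is in $\mathcal I_\tau$. By Proposition~\ref{p:Axis}(i), the other electrons are in $\mathcal O_\tau$ and satisfy $W(x_i)\leq L$. The energy is constant, so $|H|\leq L$. For the last condition, take $j\in I$ with the largest value of $W(x_j)$.
\end{proof}

\begin{lemma}\label{l:Volume}
In both cases of Theorem~\ref{t:Main}, $\Leb(A_\tau)\leq L^C\tau^{22/21}$ for small $\tau$.
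\end{lemma}

\begin{proof}
Fix the index $j$ in the definition of $A_\tau$, and set $\lambda(x):=(2NW(x)+4NL)^{1/2}$. The repulsive energy is positive, so $H\leq L$ implies that every electron has speed at most $\lambda(x_j)$. When all variables other than $v_j$ are fixed, the condition $|H|\leq L$ restricts $|v_j|^2$ to an interval of length $4L$. The admissible $v_j$ thus have volume at most $8\pi L\lambda(x_j)$. Writing $V(\lambda):=\Leb(\mathcal I_\tau\cap\{|v|\leq\lambda\})$, Fubini's theorem gives
\begin{equation}\label{e:Fubini}
\Leb(A_\tau)\leq CL\int_{\{\delta\leq Y\}}\lambda(x)\big(L^6+V(\lambda(x))\big)^{N-1}\diff x .
\end{equation}
Moreover $\sqrt{W(x)}\leq C\sum_k|s-R_k\cdot e_1|^{-1/2}$ is locally integrable in $s$, so
\begin{equation}\label{e:Tube}
\int_{\{\delta\leq Y\}}\lambda(x)\diff x\leq C\sqrt L\,Y^2\leq L^C\tau^{4/3}.
\end{equation}

It remains to estimate $V$. For $|y|=\eta$, the inequality $\mathcal E\leq B$ implies, by~\eqref{e:Defe},
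\[
u^2\leq\frac B\eta,\qquad|w|^2\leq\frac{B\eta}{\eta+|1-s^2|}.
\]
We use polar coordinates in $y$ and the bound $\int_{-2}^2(\eta+|1-s^2|)^{-1}\diff s\leq C\log(1/\eta)$. This yields
\begin{equation}\label{e:V}
V(\lambda)\leq C\int_0^Y\min\Big\{\lambda,\sqrt{B(\eta)/\eta}\Big\}\,B(\eta)\,\eta^2\log(1/\eta)\diff\eta .
\end{equation}

\emph{Case (a).} Here $\eta B(\eta)=L(1+\eta/\tau)\log^3(1/\eta)$. Taking the second term in the minimum, we get
\[
V(\lambda)\leq L^C(Y/\tau)^{3/2}\,Y\leq L^C\tau^{1/6}\leq1,
\]
uniformly in $\lambda$. By~\eqref{e:Fubini} and~\eqref{e:Tube}, $\Leb(A_\tau)\leq L^C\tau^{4/3}$, whatever the value of $N$.

\emph{Case (b).} For $\eta\leq Y$ we have $\tau^{-1}\leq L^{3/2}\eta^{-3/2}$, hence $B(\eta)\leq L^C\eta^{-2}\log^2(1/\eta)$. The minimum in~\eqref{e:V} is at most $\lambda^{3/7}(B/\eta)^{2/7}$. Therefore
\[
V(\lambda)\leq L^C\lambda^{3/7}\int_0^Y\eta^{-6/7}\log^4(1/\eta)\diff\eta\leq L^C\lambda^{3/7}\tau^{2/21}.
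\]
Since $N-1\leq11$, the bound~\eqref{e:Fubini} becomes
\[
\Leb(A_\tau)\leq L^C\int_{\{\delta\leq Y\}}\big(\lambda(x)+\tau^{22/21}\lambda(x)^{40/7}\big)\diff x .
\]
The function $W^{20/7}$ is locally integrable in $\R^3$. Together with~\eqref{e:Tube}, this proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{t:Main}}
Take $\tau_k=2^{-k}$ for large $k$. By Lemma~\ref{l:Volume}, $\sum_k\Leb(A_{\tau_k})/\tau_k<\infty$. By Lemma~\ref{l:Visit}, every solution starting in $\mathcal S_b$ spends a time at least $\tau_k/2$ in $A_{\tau_k}$, for all large $k$. Lemma~\ref{l:Liouville} of the Appendix shows that $\Leb(\mathcal S_b)=0$.

For the last sentence of the theorem, consider an unbounded singular solution. The first paragraph of the proof of Lemma~\ref{l:Outgoing} below, which is valid for every $N$, shows that $\max_i|x_i(t)|\to\infty$ as $t\to T$. \qed

\section{Escape to infinity}\label{s:Escape}

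We now prove Theorem~\ref{t:Escape}. An escaping electron can only be accelerated by another one that comes from the nuclei, hits it and returns. With equal masses, such a return is impossible. We argue by contradiction and fix an unbounded singular solution with $N\leq3$. Recall that the nuclei lie in the closed unit ball.

\subsection{Outgoing motion}

\begin{lemma}\label{l:Outgoing}
As $t\to T$, we have $\max_i|x_i|\to\infty$, and eventually $\min_i|x_i|\leq3/2$. Moreover, there is $c_*\in(0,1)$ with the following property. Suppose that at times $t_n\to T$ exactly one electron lies outside $\{|x|\leq2\}$. Then its state $(x,v)$ at time $t_n$ satisfies
\begin{equation}\label{e:Outgoing}
|x|\to\infty,\qquad|v|\to\infty,\qquad\hat x\cdot\hat v\geq c_*-o(1).
\end{equation}
\end{lemma}

\begin{proof}
Let $\varphi(x)=\Psi(|x|-1)$ and $J=\sum_i\varphi(x_i)$. The field $\nabla\varphi$ is monotone and bounded, and it vanishes for $|x|\leq2$. Lemma~\ref{l:Virial} gives $\ddot J\geq-C$. Since $J$ is unbounded on a bounded interval, both $J$ and $\dot J$ tend to $+\infty$. Thus $\max_i|x_i|$ and the kinetic energy tend to infinity. By conservation of $H$, so does $\sum_iW(x_i)$. This proves the first assertion.

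Let $\chi$ be smooth, with $\chi=0$ for $|x|\leq3$ and $\chi=1$ for $|x|\geq4$. The Hessian of $\varphi$ is positive definite on $\{3\leq|x|\leq4\}$. For some $c_*\in(0,1)$, the fields $\nabla\varphi-c_*\chi e$ are therefore monotone for all unit vectors $e$. By Lemma~\ref{l:Virial},
\[
\sum_iv_i\cdot\big(\nabla\varphi(x_i)-c_*\chi(x_i)e\big)\geq-C
\]
on $[0,T)$, uniformly in $e$. At time $t_n$, for large $n$, the choice $e=\hat v$ gives $\hat x\cdot v\geq c_*|v|-C$. Also $\hat x\cdot v=\dot J(t_n)\to\infty$, and~\eqref{e:Outgoing} follows.
\end{proof}

Property~\eqref{e:Outgoing} is preserved by motion with bounded acceleration over a bounded time. Indeed, along a straight line with $x\cdot v\geq0$, both $|x|$ and $\hat x\cdot\hat v$ are nondecreasing. Bounded errors in $x$ and $v$ change their directions by $o(1)$.

\subsection{Proof of Theorem~\ref{t:Escape}}
Suppose first that, near $T$, every electron in $\{|x|\geq4\}$ is at distance more than $1$ from all the others. Then each electron has bounded acceleration while it is in this region, and there $\frac{\mathrm d^2}{\mathrm dt^2}|x_i|\geq-C$. The excursions that start and end on $\{|x|=4\}$ are thus uniformly bounded, and a possible initial or final excursion is bounded too. This contradicts the unboundedness of the solution.

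Hence, at times arbitrarily close to $T$, two electrons in $\{|x|\geq3\}$ are within distance $1$ of each other. Another electron is in $\{|x|\leq3/2\}$, so $N=3$. As long as two electrons stay in $\{|x|\geq2\}$, the forces exerted on them by the nuclei and by the third electron are bounded. Labelling them $1$ and $2$, and setting $r=|x_1-x_2|$, we then have
\begin{equation}\label{e:Pair}
|\dot E|\leq C\sqrt E,\qquad|\dot\kappa|\leq C\sqrt E,
\end{equation}
where
\[
E:=\frac{|v_1|^2+|v_2|^2}2+\frac1r,\qquad\kappa:=v_1\cdot v_2-\frac1r .
\]
Indeed, both quantities are conserved by the mutual repulsion. The first inequality shows that the pair cannot stay in $\{|x|>2\}$ until time $T$, since the solution would then be bounded.

We thus obtain a sequence of intervals $[a,b]\subset[0,T)$, with $a\to T$, such that, after relabelling:
\begin{itemize}
\item electrons $1$ and $2$ stay in $\{|x|\geq2\}$ on $[a,b]$, and $r\leq1$ at some time of $[a,b]$;
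\item $|x_1(a)|=2$, and $|x_j(b)|=2$ for some $j\in\{1,2\}$.
\end{itemize}
All limits below are taken along this sequence. Since $\max_i|x_i|\to\infty$, we have $r>1$ at both endpoints. Let $t_1$ and $t_2$ be the first and last times in $[a,b]$ with $r=1$, and let $m=(x_1+x_2)/2$. Then $|m(t_1)|$ and $|m(t_2)|$ tend to infinity. Both electrons have bounded acceleration on $[a,t_1]$ and on $[t_2,b]$, and $m$ has bounded acceleration on all of $[a,b]$.

\emph{Before the encounter.} We have
\[
v_1(t_1)=\frac{x_1(t_1)-x_1(a)}{t_1-a}+O(1).
\]
At time $t_1$, therefore, $|v_1|\to\infty$ and $\hat v_1=\hat m+o(1)$. Electron $2$ satisfies~\eqref{e:Outgoing} at time $a$, hence also at time $t_1$. Consequently
\[
v_1\cdot v_2\geq(c_*-o(1))\,|v_1|\,|v_2|\qquad\text{at time }t_1,
\]
and both speeds tend to infinity. By~\eqref{e:Pair}, $\kappa$ changes by at most $C(1+|v_1(t_1)|+|v_2(t_1)|)$ on $[t_1,t_2]$. This is negligible compared with $|v_1(t_1)|\,|v_2(t_1)|$, so eventually
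\begin{equation}\label{e:Positive}
v_1(t_2)\cdot v_2(t_2)>0 .
\end{equation}

\emph{After the encounter.} At time $t_1$ we also have $\hat m\cdot(v_1+v_2)\geq(c_*-o(1))(|v_1|+|v_2|)$. Thus $(m,\dot m)$ satisfies~\eqref{e:Outgoing} at time $t_1$, hence at time $t_2$. On the other hand,
\[
v_j(t_2)=\frac{x_j(b)-x_j(t_2)}{b-t_2}+O(1),
\]
so $\hat v_j=-\hat m+o(1)$ at time $t_2$. Eventually $v_j\cdot\dot m<0$ at that time, and
\[
v_1\cdot v_2=2v_j\cdot\dot m-|v_j|^2<0 .
\]
This contradicts~\eqref{e:Positive}. \qed

\appendix

\section{Technical tools}

\subsection{A consequence of Liouville's theorem}

\begin{lemma}\label{l:Liouville}
Let $A_k\subset\mathcal P$ be Borel sets and let $\tau_k>0$ satisfy $\sum_k\Leb(A_k)/\tau_k<\infty$. Consider the points $z$ with $T(z)<\infty$ whose forward solution spends a time at least $\tau_k/2$ in $A_k$ for infinitely many $k$. They form a set of measure zero.
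\end{lemma}

\begin{proof}
For an integer $n\geq1$, let $\sigma_k(z)$ be the time spent in $A_k$ before $\min\{n,T(z)\}$. Each map $\Phi_t$ is injective and volume-preserving on its domain. Fubini's theorem gives $\int\sigma_k\diff z\leq n\Leb(A_k)$. Hence $\sum_k\sigma_k/\tau_k$ is integrable, and finite almost everywhere. This proves the claim on $\{T\leq n\}$, and we take the union over $n$.
\end{proof}

\subsection{Proof of Corollary~\ref{c:Kato}}
Theorems~\ref{t:Main} and~\ref{t:Escape} give forward global existence for almost every initial condition. Reversing the velocities gives backward global existence.

The second assertion follows by a standard argument, see also~\cite{Nelson}. The operator $\mathcal L$ is skew-symmetric. It suffices to show that any $f\in L^2(\mathcal P)$ with $\mathcal Lf=\pm f$ in the sense of distributions vanishes. Such an $f$ satisfies $f\circ\Phi_1=e^{\pm1}f$ almost everywhere on the domain of $\Phi_1$. This domain and its image have full measure, and $\Phi_1$ preserves volume. Hence $\|f\|_2=e^{\pm1}\|f\|_2$, and $f=0$. \qed

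\end{document}
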